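\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\SE}{\mathcal{SE}}
\newcommand{\eneg}{\mathbf{not}\,}
\newcommand{\M}{\mathbf{M}}
\newcommand{\AS}{\mathit{AS}}
\newcommand{\res}{\mathit{res}}
\newcommand{\Sec}{\mathit{Sec}}
\newcommand{\Vio}{\mathit{Vio}}
\newcommand{\var}{\mathit{var}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\NEXP}{\mathrm{NEXP}}
\newcommand{\coNEXP}{\mathrm{coNEXP}}

\title{Strong Equivalence for Epistemic Logic Programs\\ with Local Atoms}
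\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two Epistemic Logic Programs (ELPs) are strongly equivalent if one can replace
the other in every context. Faber, Morak and Woltran showed that four natural
versions of this notion coincide, are captured by a so-called SE-function, and
are coNP-complete. Their contexts may mention every atom of the programs. We
extend their theorem to an arbitrary set of local atoms, which contexts may not
mention. A relativized SE-function characterizes the two versions based on
candidate world views. All four versions coincide if no local atom occurs in an
epistemic literal, three of them coincide if one does, and both bounds are
sharp. We also give tight complexity bounds, which are coNP, $\Pi^P_4$ or coNEXP
depending on the case. In particular, a single local atom makes equivalence of
world views under plain ASP contexts coNEXP-complete. Finally, we determine the
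complexity for fixed context alphabets, with and without projection, and for
uniform equivalence of world views.
\end{abstract}

\section{Introduction}

Epistemic Logic Programs (ELPs) add to Answer Set Programming (ASP) a way of
referring to all answer sets of a program at once. They go back to
\citet{G91}; \citet{FFG22} survey the semantics proposed since. We use that of
\citet{SE16}, in the form adopted by \citet{FMW19a}. There, $\eneg\ell$ says
that the literal $\ell$ fails in some answer set. One guesses which such
statements hold, and a guess confirmed by the resulting answer sets gives a
\emph{candidate world view} (CWV). The CWVs with maximal guesses are the
\emph{world views} (WVs).

To ask whether one ELP can replace another, we must say what is to be preserved
(CWVs or WVs) and which contexts may be added (ELPs or plain logic programs).
The main theorem of \citet{FMW19a} states that the four resulting notions of
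strong equivalence coincide and amount to equality of \emph{SE-functions}. They
deduce that the problem is $\coNP$-complete.

That theorem lets the context use every atom. A module of a larger program,
however, usually has \emph{local} atoms that occur nowhere else, and this
affects which replacements are correct. Take the two formulations of the Closed
World Assumption compared by \citet{FMW19a},
\begin{equation}\label{eq:cwa}
 p'\gets\neg\eneg\neg p \qquad\text{and}\qquad p'\gets\eneg p .
\end{equation}
They are not strongly equivalent. As we will see, they become interchangeable
if $p$ is local, but not if only $p'$ is.

In plain ASP, strong equivalence \citep{LPV01,T03} has a well-developed
relativized version. It was suggested by \citet{L02}, and it is characterized by
relativized SE-models and is $\Pi^P_2$-complete \citep{W04,EFW07,W08}. If answer
sets are also projected, the complexity rises to $\Pi^P_4$ \citep{ETW05}. For
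ELPs, strong equivalence has also been studied under other semantics
\citep{WZ05,CHS15}. \citet{FMW19a} name the weaker notions of \citet{EFW07} as
future work, and the closest later paper \citep{FMW19b} treats one of them,
uniform equivalence, where contexts are sets of facts. It shows that the CWV
and WV versions differ and that the former is $\Pi^P_3$-complete. We know of no
earlier results on relativized strong equivalence of ELPs, and of no tight bound
for uniform WV-equivalence.

\paragraph{Contributions.} Let $k$ be the number of local atoms that occur in
epistemic literals.
\begin{itemize}
\item For every set of local atoms, the two CWV notions coincide and are
 characterized by a relativized SE-function. They also coincide with
 WV-equivalence under ELP contexts if $k\le1$, and under plain contexts if
 $k=0$. Neither bound can be raised (Theorem~\ref{thm:main}). The theorem of
 \citet{FMW19a} is the case without local atoms.
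\item We classify the complexity of all four notions
 (Theorem~\ref{thm:complexity}). The CWV notions are $\Pi^P_4$-complete and the
 WV notions are $\coNEXP$-complete. With boundedly many local atoms, three of
 the notions stay in $\coNP$, while the fourth is $\coNEXP$-hard already for one
 local atom.
\item We give tight bounds for fixed context alphabets, with and without
 projection, and show that ordinary and uniform WV-equivalence are
 $\Pi^P_4$-complete (Theorems~\ref{thm:fixed} and~\ref{thm:uniform}).
\end{itemize}

\section{Preliminaries}

\paragraph{Answer Set Programming (ASP).} A \emph{(plain) logic program} $P$
consists of a finite set of atoms and a finite set of rules
\[
 a_1\vee\dots\vee a_l\gets a_{l+1},\dots,a_m,\neg\ell_1,\dots,\neg\ell_n
\]
over them, where each \emph{literal} $\ell_j$ is an atom or a negated atom.
Rules with $l=0$ are \emph{constraints}. Interpretations are sets of atoms, and
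$Y\vDash P$ denotes classical satisfaction. The \emph{GL-reduct} $P^Y$ keeps the
rules in which all $\neg\ell_j$ are true in $Y$, and removes the $\neg\ell_j$
from them. A model $Y$ of $P$ is an \emph{answer set}, written $Y\in\AS(P)$, if
no $X\subsetneq Y$ satisfies $P^Y$. An \emph{SE-model} is a pair $(X,Y)$ with
$X\subseteq Y$, $Y\vDash P$ and $X\vDash P^Y$. If $Y\vDash P$, then every subset
of $Y$ satisfies the constraints in $P^Y$.

\paragraph{Epistemic Logic Programs.} An ELP is a triple $\Pi=(\cA,\cE,\cR)$.
Here $\cA$ is a finite set of atoms, $\cE$ is a set of \emph{epistemic literals}
$\eneg\ell$ over $\cA$, and $\cR$ is a finite set of rules as above whose bodies
may also contain $\xi$ or $\neg\xi$ for $\xi\in\cE$. Plain programs are the ELPs
with $\cE=\emptyset$. Unions are taken componentwise. We write $\M a$ for
$\eneg\neg a$.

A \emph{guess} is a set $\Phi\subseteq\cE$. The \emph{epistemic reduct}
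$\Pi^\Phi$ is the plain program in which $\eneg\ell$ is replaced by $\top$ if it
belongs to $\Phi$, and by $\neg\ell$ otherwise; $\neg\neg\neg a$ is read as
$\neg a$. An interpretation $Y$ \emph{witnesses} the members of
\[
 \gamma(Y)=\{\eneg\ell\in\cE\mid Y\nvDash\ell\}.
\]
A set $\cM$ of interpretations is \emph{$\Phi$-compatible} if $\cM\ne\emptyset$
and $\bigcup_{Y\in\cM}\gamma(Y)=\Phi$. In particular, $\cM$ is compatible with
at most one guess. If $\AS(\Pi^\Phi)$ is $\Phi$-compatible, it is a \emph{CWV}
of $\Pi$ with guess $\Phi$. It is a \emph{WV} if no CWV has a strictly larger
guess.

Like \citet{FMW19a,FMW19b}, we compare ELPs that have the same $\cA$ and
$\cE$.\footnote{Enlarging $\cE$ preserves CWVs but, contrary to a remark of
\citet{FMW19a}, it can change WVs. For the rules $p\gets\M q,\neg q$;\;
$q\gets\M p,\neg p$;\; $r\gets\M p$, the CWV $\{\emptyset\}$ is not a WV when
$\cE=\{\M p,\M q\}$, but becomes one when $\eneg r$ is added to $\cE$.} We will
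use two simple facts.

\begin{lemma}\label{lem:absorb}
Whether $Y\vDash\Pi^\Phi$, and the GL-reduct $(\Pi^\Phi)^Y$, depend on $\Phi$
only through $\Phi\cup\gamma(Y)$.
\end{lemma}
\begin{proof}
A literal $\eneg\ell\in\gamma(Y)$ is replaced by $\top$ or by $\neg\ell$. Both
are true in $Y$, and neither contributes an atom to the GL-reduct.
\end{proof}

\begin{lemma}\label{lem:top}
If two ELPs with the same $\cE$ have different WVs, then one of them has a WV
that is not a CWV of the other.
\end{lemma}
\begin{proof}
Let $\cM$ be a WV of the first but not of the second. If $\cM$ is a CWV of the
second, then the second has a WV with a strictly larger guess, and that WV
cannot be a CWV of the first.
\end{proof}

\section{Relativized Strong Equivalence for ELPs}

From now on, $\Pi$, $\Pi_1$ and $\Pi_2$ are ELPs over $\cA$ and $\cE$. We fix a
set $\cL\subseteq\cA$ of \emph{local} atoms and call the atoms of
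$\cV=\cA\setminus\cL$ \emph{visible}. The \emph{visible part} of $Y$ is
$Y_\cV=Y\cap\cV$. An epistemic literal is local if its atom is, and $k$ is the
number of local atoms occurring in $\cE$.

\begin{definition}
A \emph{context} is an ELP that has no atom from $\cL$. Relative to $\cL$, the
programs $\Pi_1$ and $\Pi_2$ are
\begin{itemize}
\item \emph{ELP-CWV-equivalent} (\emph{ELP-WV-equivalent}) iff $\Pi_1\cup R$ and
 $\Pi_2\cup R$ have the same CWVs (WVs) for every context $R$;
\item \emph{ASP-CWV-equivalent} (\emph{ASP-WV-equivalent}) iff this holds for
 every plain context $R$.
\end{itemize}
\end{definition}

For $\cL=\emptyset$ these are the four notions of strong equivalence of
\citet{FMW19a}. As in their work, contexts may use fresh atoms from outside
$\cA$. Section~\ref{sec:fixed} treats the variant in which they may not. We may
assume that the atoms of a context include $\cV$.

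We first record what a context can observe about a model. The next definition
repackages the relativized SE-models of \citet{W04}. Grouping them into
families, and keeping only minimal families, is an idea of \citet{ETW05}.

\begin{definition}
Let $P$ be a plain program whose atoms include $\cV$. A model $Y$ of $P$ is
\emph{total} iff no $X\subsetneq Y$ with $X_\cV=Y_\cV$ satisfies $P^Y$. For
total $Y$, let
\[
 D_P(Y)=\{X_\cV\mid X\subsetneq Y,\ X\vDash P^Y\}.
\]
\end{definition}

Thus $D_P(Y)$ is a family of proper subsets of $Y_\cV$. We omit $P$ when it is
clear. Local atoms create a new obstacle to realizing a guess: a context may be
unable to turn a desired model into an answer set without also admitting a model
that refutes the guess.

\begin{definition}\label{def:sefunction}
Let $\Phi$ be a guess, and let $Y,Z$ range over the total models of $\Pi^\Phi$.
Call $Z$ \emph{violating} iff $\gamma(Z)\not\subseteq\Phi$. Call $Y$
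\emph{secure} iff there is no violating $Z$ with $Z_\cV=Y_\cV$ and
$D(Z)\subseteq D(Y)$. The guess $\Phi$ is \emph{$\cL$-realizable} in $\Pi$ iff
the set of secure models is $\Phi$-compatible. Put
\begin{align*}
 \Sec&=\{(Y,D(Y))\mid Y\text{ is secure}\},\\
 \Vio&=\{(V,D)\mid D\text{ is $\subseteq$-minimal in }
        \{D(Z)\mid Z\text{ is violating},\ Z_\cV=V\}\}.
\end{align*}
The \emph{relativized SE-function} is given by $\SE^\cL_\Pi(\Phi)=(\Sec,\Vio)$
if $\Phi$ is $\cL$-realizable in $\Pi$, and $\SE^\cL_\Pi(\Phi)=\emptyset$
otherwise.
\end{definition}

If $\cL=\emptyset$, every model is total, every non-violating model is secure,
and $(\Sec,\Vio)$ just lists the SE-models of $\Pi^\Phi$. We then recover the
SE-function of \citet{FMW19a}.

To reason about contexts, we replace them by semantic objects.

\begin{definition}
A \emph{test} is a pair $t=(V,S)$, where $V\subseteq\cV$ and $S$ is a family of
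proper subsets of $V$. The \emph{responses} of $\Pi$ to $t$ at $\Phi$ are the
members of
\[
 \res_\Pi(\Phi,t)=\{Y\mid Y\text{ is a total model of }\Pi^\Phi,\
 Y_\cV=V,\ D(Y)\cap S=\emptyset\}.
\]
Let $T$ be a set of tests. The guess $\Phi$ is \emph{valid} for $(\Pi,T)$ iff
$\bigcup_{t\in T}\res_\Pi(\Phi,t)$ is $\Phi$-compatible. Its \emph{support} is
the set of those $t\in T$ that have a response at $\Phi$.
\end{definition}

The non-local literals in $\gamma(Y)$ are determined by $Y_\cV$. Hence:
\begin{equation}\tag{$*$}\label{eq:star}
 \text{valid guesses with the same support contain the same non-local literals.}
\end{equation}
A total model $W$ of a plain context $R$ defines the test $t_W=(W_\cV,D_R(W))$.
Let $T(R)$ be the set of these tests.

\begin{lemma}\label{lem:tests}
\begin{enumerate}
\item For every plain context $R$,
 \[
  \AS(\Pi^\Phi\cup R)=\{Y\cup W\mid W\text{ is a total model of }R,\
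  Y\in\res_\Pi(\Phi,t_W)\}.
 \]
\item For every non-empty set $T$ of tests there is a plain context $R_T$, with
 fresh atoms $y_t$ $(t\in T)$, whose models are the sets $W=V\cup\{y_t\}$ with
 $t=(V,S)\in T$. Each of them is total and has $t_W=t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The models of $\Pi^\Phi\cup R$ are the unions $Y\cup W$ of a model of
$\Pi^\Phi$ and a model of $R$ with a common visible part $V$. A subset of
$Y\cup W$ satisfies the GL-reduct iff it is the union of a model $X\subseteq Y$
of $(\Pi^\Phi)^Y$ and a model $X'\subseteq W$ of $R^W$ with a common visible
part $U$. Such a proper subset with $U=V$ exists iff $Y$ or $W$ is not total. If
both are total, such a subset with a given $U\subsetneq V$ exists iff
$U\in D(Y)\cap D_R(W)$.

(2) We label the tests by fresh atoms, as \citet{FMW19a} do for models. Take the
rule $\bigvee_{t\in T}y_t\gets$ and the constraints $\bot\gets y_t,y_{t'}$ for
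$t\ne t'$. For each $t=(V,S)\in T$, add
\begin{gather*}
 \bot\gets y_t,\neg a\quad(a\in V),\qquad
 \bot\gets y_t,a\quad(a\in\cV\setminus V),\\
 \textstyle\bigvee(V\setminus U)\gets y_t,U\quad(U\subsetneq V,\ U\notin S).
\end{gather*}
The models are as stated. A subset of $V\cup\{y_t\}$ that satisfies the
GL-reduct contains $y_t$, and the rule for $U$ excludes exactly the subset
$U\cup\{y_t\}$.
\end{proof}

So $\Phi$ is the guess of a CWV of $\Pi\cup R$ iff it is valid for $(\Pi,T(R))$.
Moreover, $\Pi_1^\Phi\cup R$ and $\Pi_2^\Phi\cup R$ have the same answer sets
iff $\Pi_1$ and $\Pi_2$ have the same responses at $\Phi$ to each test in
$T(R)$. This suggests the following notion.

\begin{definition}
A \emph{separation} is a triple $(T,\Phi,i)$ with $i\in\{1,2\}$ such that $\Phi$
is valid for $(\Pi_i,T)$, and $\res_{\Pi_1}(\Phi,t)\ne\res_{\Pi_2}(\Phi,t)$ for
some $t\in T$.
\end{definition}

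\begin{proposition}\label{prop:criterion}
Relative to $\cL$:
\begin{enumerate}
\item Each of the two CWV-equivalences fails iff there is a separation.
\item ASP-WV-equivalence fails iff there is a separation $(T,\Phi,i)$ such that
 no $\Phi'\supsetneq\Phi$ is valid for $(\Pi_i,T)$.
\item ELP-WV-equivalence fails iff there is a separation $(T,\Phi,i)$ such that
 no $\Phi'\supsetneq\Phi$ is valid for $(\Pi_i,T)$ with the same support as
 $\Phi$.
\end{enumerate}
\end{proposition}
\begin{proof}
$(\Rightarrow)$ Let $R$ be a distinguishing context, with epistemic literals
$\cE_R$. There is a CWV $\cM$ of some $\Pi_i\cup R$ that is not a CWV of
$\Pi_{3-i}\cup R$. In cases (2) and (3) we choose $\cM$ to be a WV, by
Lemma~\ref{lem:top}. Let $\Theta$ be its guess, and put $\Phi=\Theta\cap\cE$,
$\Psi=\Theta\cap\cE_R$ and $T=T(R^\Psi)$. Then
$\cM=\AS(\Pi_i^\Phi\cup R^\Psi)\ne\AS(\Pi_{3-i}^\Phi\cup R^\Psi)$, so
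$(T,\Phi,i)$ is a separation.

Suppose that $\Phi'\supsetneq\Phi$ is valid for $(\Pi_i,T)$, and let
$\cM'=\AS(\Pi_i^{\Phi'}\cup R^\Psi)$. In case (2), $R$ is plain, so $\cM'$ is a
CWV with a larger guess than $\cM$, a contradiction. In case (3), suppose also
that $\Phi'$ has the same support as $\Phi$. By Lemma~\ref{lem:tests}, $\cM$ and
$\cM'$ coincide when restricted to the atoms of $R$. Hence $\cM'$ witnesses
exactly $\Psi$ within $\cE_R$, and exactly $\Phi'$ within $\cE$. It is thus a
CWV with guess $\Phi'\cup\Psi\supsetneq\Theta$, again a contradiction.

$(\Leftarrow)$ Given a separation, $\cM=\AS(\Pi_i^\Phi\cup R_T)$ is a CWV of
$\Pi_i\cup R_T$ but not of $\Pi_{3-i}\cup R_T$. In case (2) it is a WV. This
proves (1) and (2).

For (3), let $T_0$ be the support of $\Phi$ for $(\Pi_i,T)$ and fix
$t_0\in T_0$. Obtain $R$ from $R_T$ by adding the epistemic literals $\M y_t$
$(t\in T)$ and the constraints
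\[
 \bot\gets\neg\M y_t\quad(t\in T_0),\qquad
 \bot\gets\M y_t,y_{t_0}\quad(t\in T\setminus T_0).
\]
Consider a CWV of $\Pi_j\cup R$, for either $j$. If its guess omitted $\M y_t$
for some $t\in T_0$, the first constraint would make $y_t$ true in all answer
sets, contradicting compatibility. If it contained $\M y_t$ for some
$t\notin T_0$, the second constraint would leave $\M y_{t_0}$ unwitnessed. So
the guess contains $\M y_t$ exactly for $t\in T_0$. Under such a guess the new
constraints are redundant. Therefore the CWVs of $\Pi_j\cup R$ are precisely
those CWVs of $\Pi_j\cup R_T$ whose guess has support $T_0$, and their guesses
are ordered as before. Thus $\cM$ is a WV of $\Pi_i\cup R$ and not a CWV of
$\Pi_{3-i}\cup R$.
\end{proof}

\begin{example}
Let $\Pi_1$ and $\Pi_2$ consist of the first and second rule in~\eqref{eq:cwa},
with $\cE=\{\eneg p,\M p\}$. For $\cL=\{p'\}$, take $\Phi=\cE$ and the tests
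$(\emptyset,\emptyset)$ and $(\{p\},\emptyset)$. The responses are $\emptyset$
and $\{p\}$ for $\Pi_1$, but $\{p'\}$ and $\{p,p'\}$ for $\Pi_2$. This is a
separation with a maximal guess, so all four equivalences fail. For $\cL=\{p\}$,
no total model contains $p$, so only $\{\eneg p\}$ can be valid. At this guess
both programs have the single total model $\{p'\}$, with $D(\{p'\})=\emptyset$.
There is no separation, so all four equivalences hold.
\end{example}

\begin{example}\label{ex:two}
Let $\cL=\cA=\{p,q\}$ and $\cE=\{\M p,\M q\}$. Let $\Pi_1$ be the well-known
program $p\gets\M q,\neg q$;\; $q\gets\M p,\neg p$ \citep[cf.][]{SE16}, and let
$\Pi_2$ be $p\gets\neg q$;\; $q\gets\neg p$. The only test is
$(\emptyset,\emptyset)$, and its responses are the answer sets. The guess $\cE$
is valid for both programs, with responses $\{p\}$ and $\{q\}$. The guess
$\emptyset$ is valid for $\Pi_1$ only, and no other guess is valid. By
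Proposition~\ref{prop:criterion}, the programs are ELP-WV-equivalent but not
CWV-equivalent.
\end{example}

Next we connect separations with the relativized SE-function.

\begin{lemma}\label{lem:sefunction}
There is no separation iff $\SE^\cL_{\Pi_1}=\SE^\cL_{\Pi_2}$.
\end{lemma}
\begin{proof}
Fix $\Pi$ and $\Phi$, and call a test \emph{safe} if it has no violating
response. For a family $D$ of proper subsets of $V$, let $D^c$ be the family of
the remaining proper subsets.

A test $(V,S)$ is unsafe iff $S\cap D=\emptyset$ for some $(V,D)\in\Vio$. Hence
$\Vio$ consists of the pairs $(V,D)$ with $D$ minimal such that $(V,D^c)$ is
unsafe. A response $Y$ to a safe test is secure, because a violating $Z$ with
$Z_\cV=Y_\cV$ and $D(Z)\subseteq D(Y)$ would be a response too. Conversely, if
$Y$ is secure, then $(Y_\cV,D(Y)^c)$ is safe, and $D(Y)^c$ is the largest $S$
such that $Y$ is a response to $(Y_\cV,S)$. It follows that
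\begin{enumerate}
\item[(a)] $(\Sec,\Vio)$ determines, and is determined by, the set of safe tests
 together with their responses;
\item[(b)] $\Phi$ is $\cL$-realizable iff it is valid for some set of tests, iff
 it is valid for the set of all safe tests.
\end{enumerate}

Suppose that the two functions are equal and that $\Phi$ is valid for
$(\Pi_i,T)$. By (b), $\Phi$ is $\cL$-realizable in $\Pi_i$, so the programs have
the same pair $(\Sec,\Vio)$ at $\Phi$. All tests in $T$ are safe, so by (a) they
have the same responses in both programs. Thus there is no separation.

Conversely, suppose that there is no separation and that $\Phi$ is
$\cL$-realizable in $\Pi_i$. Apply (b) to the set of tests that are safe for
$\Pi_i$. These tests must have the same responses in $\Pi_{3-i}$. So they are
safe for $\Pi_{3-i}$, and $\Phi$ is $\cL$-realizable there as well. By symmetry
the safe tests coincide, and (a) shows that the functions agree at $\Phi$. At
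guesses realizable in neither program, both values are $\emptyset$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:main}
Consider the following statements about $\Pi_1$ and $\Pi_2$, relative to $\cL$:
\begin{enumerate}
\item they are ELP-CWV-equivalent;
\item they are ASP-CWV-equivalent;
\item they are ELP-WV-equivalent;
\item they are ASP-WV-equivalent;
\item $\SE^\cL_{\Pi_1}=\SE^\cL_{\Pi_2}$.
\end{enumerate}
Then $(5)\Leftrightarrow(1)\Leftrightarrow(2)\Rightarrow(3)\Rightarrow(4)$. If
$k\le1$, then $(1)$, $(2)$, $(3)$ and $(5)$ are equivalent. If $k=0$, all five
statements are equivalent. Both bounds are sharp: $(4)\Rightarrow(3)$ can fail
when $|\cL|=1$, and $(3)\Rightarrow(2)$ can fail when $|\cL|=2$.
\end{theorem}
\begin{proof}
The first claim follows from Proposition~\ref{prop:criterion} and
Lemma~\ref{lem:sefunction}.

\smallskip\noindent\textbf{$(3)\Rightarrow(2)$ for $k\le1$.} We show that every
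separation $(T,\Phi,i)$ meets the condition of
Proposition~\ref{prop:criterion}(3). Suppose that $\Phi'\supsetneq\Phi$ is valid
for $(\Pi_i,T)$ with the same support. By~\eqref{eq:star}, we have
$\Phi'\setminus\Phi\subseteq\{\eneg p,\eneg\neg p\}$ for a local atom $p$. If
both literals belong to $\cE$, then $\Phi$ contains one of them, since it is
compatible with a non-empty set. So $\Phi'=\Phi\cup\{\xi\}$ for a single
$\xi\notin\Phi$. Some response $Y$ at $\Phi'$ witnesses $\xi$, and then
$\Phi\cup\gamma(Y)=\Phi'=\Phi'\cup\gamma(Y)$. By Lemma~\ref{lem:absorb}, $Y$ is
also a response at $\Phi$. It is violating there, which contradicts the validity
of $\Phi$.

\smallskip\noindent\textbf{$(4)\Rightarrow(2)$ for $k=0$.} Let $(T,\Phi,i)$ be a
separation, with different responses to $t=(V,S)\in T$. Delete from $T$ all
tests other than $t$ that lie outside the support of $\Phi$ for $(\Pi_i,T)$.
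This leaves a separation, and we show that it meets the condition of
Proposition~\ref{prop:criterion}(2). Since $k=0$, we have
$\gamma(Y)=\gamma(Y_\cV)$ for all $Y$. So every test $(V',S')$ in the support of
$\Phi$ has $\gamma(V')\subseteq\Phi$. Suppose that $\Phi'\supsetneq\Phi$ is
valid. Only responses to $t$ can witness the literals in $\Phi'\setminus\Phi$.
Hence $t$ has a response at $\Phi'$, and $\Phi'=\Phi\cup\gamma(V)$. By
Lemma~\ref{lem:absorb}, $t$ also has a response at $\Phi$. Then
$\gamma(V)\subseteq\Phi$ and $\Phi'=\Phi$, a contradiction.

\smallskip\noindent\textbf{Sharpness.} For $|\cL|=2$, see Example~\ref{ex:two}.
For $|\cL|=1$, apply Lemma~\ref{lem:nexp}(2) below to an unsatisfiable formula.
The resulting programs satisfy (4) but not (2). As $k=1$, they do not satisfy
(3) either.
\end{proof}

\section{Complexity of Relativized Strong Equivalence}

The input now consists of $\Pi_1$, $\Pi_2$ and $\cL$. The lower bounds rest on
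two lemmas, proved in Appendices~\ref{app:pi4} and~\ref{app:nexp}.

\begin{lemma}\label{lem:pi4}
Deciding whether a separation exists is $\Sigma^P_4$-hard, even if $k=0$ and
$|\cE|=2$.
\end{lemma}

In \textsc{Succinct 3Sat}, the input is a Boolean circuit that maps each index
to a clause of three literals, with variables named by bit strings. The question
is whether the conjunction $\varphi$ of all these clauses is satisfiable. This
problem is $\NEXP$-complete (\citealp{PY86}; \citealp[Chapter~20]{P94}).

\begin{lemma}\label{lem:nexp}
From a circuit describing $\varphi$ one can compute in polynomial time
\begin{enumerate}
\item $\Pi_1,\Pi_2,\cL$ for which ELP-WV-equivalence and ASP-WV-equivalence each
 hold iff $\varphi$ is unsatisfiable;
\item $\Pi_1,\Pi_2,\cL$ with $|\cL|=1$ that are not CWV-equivalent, and that are
 ASP-WV-equivalent iff $\varphi$ is unsatisfiable.
\end{enumerate}
\end{lemma}

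In both reductions, the programs differ only at one small guess. The context
supplies an assignment to exponentially many variables. Each clause that it
fails to satisfy, and each variable to which it gives two values, makes a larger
guess valid and so conceals the difference.

\begin{theorem}\label{thm:complexity}
For every constant $c\ge1$, deciding equivalence relative to $\cL$ is complete
for the following classes.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|ccc}
 Restriction & ELP-CWV, ASP-CWV & ELP-WV & ASP-WV\\\hline
 $|\cL|\le c$ and $k=0$ & $\coNP$ & $\coNP$ & $\coNP$\\
 $|\cL|\le c$ & $\coNP$ & $\coNP$ & $\coNEXP$\\
 $k=0$ & $\Pi^P_4$ & $\Pi^P_4$ & $\Pi^P_4$\\
 $k\le c$ & $\Pi^P_4$ & $\Pi^P_4$ & $\coNEXP$\\
 none & $\Pi^P_4$ & $\coNEXP$ & $\coNEXP$
\end{tabular}
\end{center}
\end{theorem}
\begin{proof}
Hardness for $\coNP$ holds already for $\cL=\emptyset$ \citep{FMW19a}. The other
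lower bounds follow from Lemmas~\ref{lem:pi4} and~\ref{lem:nexp}, since all four
notions coincide for $k=0$.

For the upper bounds, fix one of the notions and define the \emph{rivals} of a
guess $\Phi$ as follows. For the CWV notions there are none. For ASP-WV they are
all $\Phi'\supsetneq\Phi$. For ELP-WV they are the $\Phi'\supsetneq\Phi$ such
that $\Phi'\setminus\Phi$ contains only local literals, and there are at most
$4^k$ of these. Let $\rho$ be the number of rivals. By
Proposition~\ref{prop:criterion} and~\eqref{eq:star}, equivalence fails iff
there are $T$, $\Phi$ and $i$ with the following properties, where (a) and (c)
refer to the responses of $\Pi_i$ to tests in $T$.
\begin{enumerate}
\item[(a)] At $\Phi$ there is a response, each $\xi\in\Phi$ is witnessed by a
 response, and no response is violating.
\item[(b)] For some $t\in T$, some $Y$ lies in exactly one of
 $\res_{\Pi_1}(\Phi,t)$ and $\res_{\Pi_2}(\Phi,t)$.
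\item[(c)] For each rival $\Phi'$, some response at $\Phi'$ is violating, or
 some $\xi\in\Phi'$ is witnessed by no response at $\Phi'$, or (for ELP-WV only)
 some $t\in T$ has a response at exactly one of $\Phi$ and $\Phi'$.
\end{enumerate}
Fix all existential choices and all alternatives in (a)--(c). What remains is a
conjunction of two kinds of statements. There are at most $|\cE|+2+\rho$
\emph{positive} ones, of the form $Y\in\res_{\Pi_j}(\Phi',t)$. The
\emph{negative} ones say that certain interpretations, recognizable in
polynomial time, are not responses to a given test, or to any test in $T$.

Delete the tests that occur in no positive statement. In each remaining test
$t=(V,S)$, replace $S$ by the family of all proper subsets of $V$ that lie in
none of the families $D_{\Pi_j^{\Phi'}}(Y)$ from the positive statements
about~$t$. This can only enlarge $S$, so no new responses arise and the negative
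statements stay true. The positive ones stay true by construction. Each test is
now described by its positive statements. We thus have a certificate of size
polynomial in the input and in $\rho$.

To verify a positive statement, we check that $Y$ has the right visible part and
is a total model, which is in $\coNP$. An interpretation $Z$ with visible part
$V$ fails to be a response to $t$ iff it is not a total model, or some
$U\in D(Z)$ lies in none of the families $D(Y)$ that describe $t$. This is a
$\Sigma^P_2$ condition, so the negative statements can be verified in $\Pi^P_3$.

Hence non-equivalence is always in $\NEXP$, and it is in $\Sigma^P_4$ when
$\rho$ is bounded. If $|\cL|$ is bounded as well, then totality and membership
in $D(Y)$ are decidable in polynomial time, and only boundedly many $Z$ have a
given visible part. We can then add the required sets $U$ to the certificate,
which puts non-equivalence in $\NP$. The two remaining entries, ASP-WV with
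$k=0$, follow from Theorem~\ref{thm:main}.
\end{proof}

By the nondeterministic time hierarchy theorem, a $\coNEXP$-complete problem is
not in $\coNP$. So for ASP-WV-equivalence, the $\coNP$ bound of \citet{FMW19a}
fails unconditionally once one atom is local.

\section{Case Studies}

We now apply these methods to other notions of equivalence known from ASP.

\subsection{Fixed Alphabets and Projection}\label{sec:fixed}

\citet{EFW07} restrict contexts to a given alphabet, without fresh atoms.
\citet{ETW05} also allow atoms to be dropped from the answer sets before they
are compared.

\begin{theorem}\label{thm:fixed}
Suppose that contexts may use only atoms from $\cV$. Then the two CWV notions
coincide and are $\Pi^P_4$-complete, and the two WV notions are
$\coNEXP$-complete. If, moreover, local atoms are deleted from all answer sets
before CWVs or WVs are compared, then all four notions are $\coNEXP$-complete.
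\end{theorem}
\begin{proof}
Call $T$ \emph{functional} if it has at most one test $(V,S)$ for each $V$. If
$R$ is a plain context over $\cV$, then $T(R)$ is functional. Conversely, every
functional $T$ equals $T(R)$ for such an $R$. Indeed, take the constraint
$\bot\gets V,\neg(\cV\setminus V)$ for each $V$ that has no test, and the rule
\[
 \textstyle\bigvee(V\setminus U)\gets U,\neg\neg V,\neg(\cV\setminus V)
\]
for all $(V,S)\in T$ and $U\subsetneq V$ with $U\notin S$. (Negation is applied
to each member of a set.) The proof of Proposition~\ref{prop:criterion}(1) now
shows that each CWV notion fails iff there is a separation with functional $T$.
The construction of certificates in Theorem~\ref{thm:complexity} preserves
functionality, and the separation found in Appendix~\ref{app:pi4} is functional.
This gives $\Pi^P_4$-completeness.

There are only $2^{O(|\cV|)}$ rules over $\cV$, up to order and repetition
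within a rule. So one can guess a context and compute all CWVs and WVs in
exponential time. This gives all the $\coNEXP$ upper bounds.

For hardness, take the programs of the first construction in
Appendix~\ref{app:nexp}. If $\varphi$ is satisfiable, there is a functional $T$
for which $\Pi_1$ has a valid guess and $\Pi_2$ has none, so every notion fails.
If $\varphi$ is unsatisfiable, the WVs agree in every context, and hence so do
their projections. It remains to compare projected CWVs in this case. Take a CWV
of $\Pi_i\cup R$ whose guess has the part $\Phi$ in $\cE$ and the part $\Psi$ in
$\cE_R$. If $\Phi\ne\emptyset$, it is a CWV of both programs. If
$\Phi=\emptyset$, the analysis in Appendix~\ref{app:nexp} yields a non-empty
guess that is valid for both programs and $T(R^\Psi)$, with the same support.
Together with $\Psi$, it gives a common CWV with the same projection.
\end{proof}

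\subsection{Uniform Equivalence}

Two ELPs are \emph{WV-equivalent} if they have the same WVs. They are
\emph{uniformly WV-equivalent} if this remains so after adding any set of facts
to both \citep{FMW19b}.

\begin{theorem}\label{thm:uniform}
Deciding WV-equivalence and deciding uniform WV-equivalence are
$\Pi^P_4$-complete. The same holds if the facts are restricted to a given
alphabet.
\end{theorem}

The proof is in Appendix~\ref{app:uniform}. The extra level over the CWV version
comes from the maximality of guesses, as in the analysis of query evaluation by
\citet{SE16}.

\section{Conclusions}

We have extended the characterization of strong equivalence for ELPs to programs
with local atoms. The coincidence of the four notions found by \citet{FMW19a}
persists as long as no local atom occurs in an epistemic literal, and it can
fail as soon as one does. Preserving CWVs stays within the polynomial hierarchy
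for every set of local atoms. Preserving WVs is $\coNEXP$-complete in general,
because a distinguishing context must keep exponentially many larger guesses
from becoming valid.

We have not treated projection for contexts with fresh atoms, separate alphabets
for heads and bodies \citep{W08}, or non-ground programs. It would also be of
interest to carry the classification over to other semantics of ELPs.

\appendix

\section{Proof of Lemma~\ref{lem:pi4}}\label{app:pi4}

Let $Q=\exists\mathbf u\,\forall\mathbf v\,\exists\mathbf w\,\forall\mathbf z\;
\psi$, where $\psi$ is in disjunctive normal form and each block has at least
two variables. Deciding whether $Q$ is true is $\Sigma^P_4$-complete. We use the
saturation technique of \citet{EG95}, in the spirit of the $\Pi^P_4$ lower bound
of \citet{ETW05}.

Let $\cE=\{\M q,\M r\}$. The visible atoms are $q$, $r$, and $x,\bar x$ for
$x\in\mathbf v\cup\mathbf w$. All other atoms below are local, so $k=0$. For a
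term $\tau$ of $\psi$, let $\tau^*$ be the body obtained by replacing the
literals $x$ and $\neg x$ with the atoms $a_x$ and $\bar a_x$ if
$x\in\mathbf u$, and with the atoms $x$ and $\bar x$ otherwise. The program
$\Pi_1$ contains the constraints $\bot\gets\neg\M r$ and $\bot\gets r,\M q$. It
also contains the following rules, each with $\neg r$ added to its body:
\begin{align*}
 &q\gets;\qquad \bot\gets\neg s;\qquad m\gets\neg\bar m;\qquad
   \bar m\gets\neg m;\\
 &a_x\gets\neg\bar a_x;\qquad \bar a_x\gets\neg a_x
   &&(x\in\mathbf u\cup\mathbf v);\\
 &x\vee\bar x\gets;\qquad s\gets x,\bar x;\qquad x\gets s;\qquad \bar x\gets s
   &&(x\in\mathbf v\cup\mathbf w\cup\mathbf z);\\
 &s\gets m,\tau^* &&(\tau\text{ a term of }\psi);\\
 &s\gets\bar m,a_x,\bar x;\qquad s\gets\bar m,\bar a_x,x &&(x\in\mathbf v).
\end{align*}
Let $\Pi_2$ be $\Pi_1$ together with $\bot\gets m$.

If $\M r\notin\Phi$, then all models contain $r$ and are violating. If
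$\Phi=\cE$, then no model contains $r$. So only $\Phi=\{\M r\}$ can be valid,
and we fix this guess.

The total models that contain $r$ are the subsets of $\cV$ that contain $r$ but
not $q$. They are not violating, and they and their families $D$ are the same in
both programs.

A model $Y$ without $r$ contains $q$, $s$ and all atoms $x,\bar x$. So it is
violating and has the visible part $V^*=\cV\setminus\{r\}$. If it contains both
atoms of a pair $m,\bar m$ or $a_x,\bar a_x$, then removing them shows that it
is not total. Otherwise it contains exactly one atom of each such pair, and
these atoms are facts of the GL-reduct. A model $X\subsetneq Y$ of the GL-reduct
must then omit $s$, and so contains exactly one of $x,\bar x$ for each
$x\in\mathbf v\cup\mathbf w\cup\mathbf z$. Hence $Y$ is total, and we may
identify $X_\cV$ with a pair of assignments to $\mathbf v$ and $\mathbf w$. Let
$\alpha$ and $\beta$ be the assignments to $\mathbf u$ and $\mathbf v$ given by
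the atoms $a_x$ in $Y$. Then
\[
 D(Y)=\begin{cases}
 D_\alpha=\{(\beta',\delta)\mid
   \exists\mathbf z\,\neg\psi(\alpha,\beta',\delta,\mathbf z)\}
   &\text{if }m\in Y,\\
 E_\beta=\{(\beta,\delta)\mid\delta\text{ is any assignment to }\mathbf w\}
   &\text{if }\bar m\in Y.
 \end{cases}
\]
The program $\Pi_1$ has both kinds of models, and $\Pi_2$ has only the second.

Responses can thus differ only on tests $(V^*,S)$, all of whose responses are
violating. A separation must contain such a test with a response from $\Pi_1$
and none from $\Pi_2$. Conversely, such a test and $(\{r\},\emptyset)$ together
give a separation with $i=2$. So a separation exists iff some $S$ is disjoint
from some $D_\alpha$ and meets every $E_\beta$. This holds iff there is an
$\alpha$ such that $E_\beta\not\subseteq D_\alpha$ for all $\beta$, that is, iff
$Q$ is true.\qed

\section{Proof of Lemma~\ref{lem:nexp}}\label{app:nexp}

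Write the literals of $\varphi$ as pairs $(x,b)\in\{0,1\}^n\times\{0,1\}$. By
adding tautological clauses, we may assume that every $x$ is the variable of the
first literal of some clause. Call a set of literals a \emph{solution} if it
meets every clause and contains no pair $(x,0),(x,1)$. Then $\varphi$ is
satisfiable iff there is a solution.

\paragraph{Records.} For each input and each gate of the circuit take two atoms,
one for each truth value. Let $F=\{f_1,\dots,f_N\}$ be the set of these atoms. A
\emph{record} is a set $C\subseteq F$ that describes an evaluation of the
circuit. All records have the same size, which is at least two. Being a record
is expressed by a CNF of polynomial size, and the three literals of the clause
computed by $C$ can be read off from its output gates. We call them the literals
of $C$, and write $\var(C)$ for the variable of the first. We also use visible
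atoms $d_0,\dots,d_n$, whose values in an interpretation $Y$ encode a literal
$\lambda(Y)$.

\paragraph{Tables.} In both constructions, $\cE=\{\M a\mid a\in K\}$ for a set
$K\supseteq F\cup\{e_0,e_1\}$ of atoms, and we identify guesses with subsets of
$K$. Given a guess $\Phi$ and an interpretation $Y$, put
\[
 Z=Y\cap K,\qquad G=\Phi\cup Z.
\]
Then $Y$ witnesses exactly $Z$, and in $\Pi^\Phi$ the replacement of $\M a$ is
true in $Y$ iff $a\in G$. Hence any CNF over the statements ``$a\in Y$'' and
``$a\in G$'' can be enforced by constraints, one for each clause.

We specify these constraints by a table. An interpretation is \emph{accepted} if
it satisfies one of the rows. Both constructions use the next three rows, in
which $B\subseteq K$ is a fixed set, $C$ ranges over records, and $b\in\{0,1\}$.
\begin{enumerate}
\item[(R1)] $G=B\cup C$ or $G=B\cup C\cup\{e_0,e_1\}$, and $Z=\{a\}$ with
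 $a\in B\cup C$.
\item[(R2)] $G=B\cup C\cup\{e_b\}$, $Z=\{e_b\}$, and $\lambda(Y)$ is a literal
 of $C$ of the form $(x,b)$.
\item[(R3)] $G=B\cup C\cup\{e_0,e_1\}$, $Z=\{e_b\}$, and
 $\lambda(Y)=(\var(C),b)$.
\end{enumerate}
Each of these is a disjunction of at most six CNFs of polynomial size. All
further rows will mention only $G$ and $Z$ and will have $|G|\le4$. Together
they form one more such CNF: forbid each five-element subset of $K$ from lying
in $G$, and forbid each unlisted pair $Z\subseteq G$ with $|G|\le4$. By
distributivity, a disjunction of constantly many CNFs has a CNF of polynomial
size. So the constraints can be computed in polynomial time.

If $\Phi$ is valid, then it has a response, and every response has $G=\Phi$. So
only sets $G$ from the table can be valid guesses. A violating response has
$G\supsetneq\Phi$ and $G\setminus\Phi\subseteq Z$.

In both constructions, $D(Y)$ will consist of all proper subsets of $Y_\cV$.
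Hence only tests of the form $(V,\emptyset)$ can have responses. We call these
tests \emph{active}.

\paragraph{First construction.} Let $K=F\cup\{e_0,e_1\}$ and $B=\emptyset$. The
local atoms are $a$ and $\bar a$ for $a\in K$, and
$\cV=\{d_0,\dots,d_n\}$. Both programs contain $a\gets\neg\bar a$ and
$\bar a\gets\neg a$ for all $a\in K$. The table of $\Pi_2$ is (R1)--(R3). That
of $\Pi_1$ has the additional row
\begin{enumerate}
\item[(R0)] $G=Z=\emptyset$.
\end{enumerate}
The total models are the accepted interpretations that contain exactly one atom
of each pair $a,\bar a$. Apart from constraints, their GL-reducts consist of
local facts, so $D(Y)$ is as claimed.

Given $T$, let $\Lambda$ be the set of the literals $\lambda(V)$ of its active
tests. If $\Lambda=\emptyset$, no guess is valid. Otherwise:
\begin{itemize}
\item $\emptyset$ is valid for $\Pi_1$ and not for $\Pi_2$, since (R1)--(R3)
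 have $G\ne Z$ and so give no response at $\emptyset$.
\item $C\cup\{e_b\}$ is not valid, since only (R2) has this $G$, and it does not
 witness the atoms of $C$.
\item $C$ is valid iff $\Lambda$ contains no literal of $C$. Indeed, (R1)
 supplies all witnesses. As distinct records are incomparable, the violating
 responses are exactly those given by (R2) for the same $C$.
\item $C\cup\{e_0,e_1\}$ is valid iff $\Lambda$ contains both literals on
 $\var(C)$. No response is violating, (R1) witnesses $C$, and only (R3) can
 witness $e_0$ and $e_1$.
\end{itemize}
By (R0) and (R1), the support of every valid guess is the set of all active
tests in $T$. The responses of the two programs differ only at
$\Phi=\emptyset$. So the separations are the triples $(T,\emptyset,1)$ with
$\Lambda\ne\emptyset$. The conditions in parts (2) and (3) of
Proposition~\ref{prop:criterion} both say that no non-empty guess is valid,
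which means that $\Lambda$ is a solution. Every solution arises from a set of
active tests. This proves part (1) of the lemma.

\paragraph{Second construction.} Let $K=F\cup\{e_0,e_1,f_0,r,p\}$ and
$B=\{r\}$. The atoms are those of $K$ and $d_0,\dots,d_n$, and $\cL=\{p\}$. The
only rule that is not a constraint is
\[
 p\gets r,\M p .
\]
The table of $\Pi_1$ consists of (R1)--(R3) and the following rows, for
$0\le j<N$.
\begin{enumerate}
\item[(R4)] $G=Z=\{r\}$.
\item[(R5)] $G=\{r,p,f_j\}$, and $Z=\{r,p\}$ or $Z=\{f_j\}$.
\item[(R6)] $G=\{r,p,f_j,f_{j+1}\}$ and $Z=\{f_{j+1}\}$.
\end{enumerate}
The table of $\Pi_2$ has the additional row
\begin{enumerate}
\item[(R7)] $G=\{r,f_0\}$ and $Z=\{f_0\}$.
\end{enumerate}
In every row, $p\in Z$ holds iff $r\in Z$ and $p\in G$. So every accepted $Y$
satisfies the rule for $p$. It is also total: if $p\in Y$, then $r\in Y$ and the
GL-reduct contains $p\gets r$. For each $U\subsetneq Y_\cV$, the set
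$U\cup(Y\cap\{p\})$ satisfies the GL-reduct, so $D(Y)$ is as claimed.

Say that $T$ \emph{offers} an atom $a\in K\setminus\{p\}$ if it has an active
test with $V\cap K=\{a\}$. Say that it offers the literal $(x,b)$ if it has an
active test with $V\cap K=\{e_b\}$ and $\lambda(V)=(x,b)$.

Every $G$ in the table contains $r$, so a valid guess needs a response with
$r\in Z$. It is therefore one of the sets $G$ in (R1), (R4) or (R5). We
determine the violating responses at each of them.
\begin{itemize}
\item At $\{r\}$, we need $G=\{r\}\cup Z\ne\{r\}$, which happens only in (R7).
\item At $\{r,p,f_j\}$, we need $p\in G$ and $|G|\ge4$. This gives (R6), and
 $G\setminus Z\subseteq\Phi$ forces the same $j$.
\item At $\{r\}\cup C$ and $\{r\}\cup C\cup\{e_0,e_1\}$, rows (R4), (R5) and
 (R7) have too few atoms of $F$ in $G$, and (R6) is excluded since it has
 $p\in G\setminus Z$. As in the first construction, the former guess has exactly
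 the violating responses given by (R2) for $C$, and the latter has none.
\end{itemize}
Hence the valid guesses for $(\Pi_1,T)$ are as follows.
\begin{center}
\begin{tabular}{l|l}
 Guess & Valid iff $T$ offers\\\hline
 $\{r\}$ & $r$\\
 $\{r,p,f_j\}$, $0\le j<N$ & $r$ and $f_j$, but not $f_{j+1}$\\
 $\{r\}\cup C$ & $r$ and all atoms of $C$, but no literal of $C$\\
 $\{r\}\cup C\cup\{e_0,e_1\}$ & $r$, all atoms of $C$, and both literals on
 $\var(C)$
\end{tabular}
\end{center}
The responses of the two programs differ only through (R7), and so only at the
guesses $\{r\}$ and $\{r,f_0\}$. The latter is never valid. At $\{r\}$ they
differ iff $T$ offers $f_0$, and in that case $\{r\}$ is not valid for
$(\Pi_2,T)$. The separations are thus exactly the triples $(T,\{r\},1)$ in which
$T$ offers $r$ and $f_0$. In particular, the programs are not CWV-equivalent.

All other valid guesses strictly contain $\{r\}$. By
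Proposition~\ref{prop:criterion}(2), ASP-WV-equivalence fails iff some $T$
offers $r$ and $f_0$ and makes no other guess valid. The second line of the
table forces such a $T$ to offer $f_1,\dots,f_N$. The last two lines then say
that the offered literals form a solution. Conversely, given a solution, let $T$
offer $r$, all of $f_0,\dots,f_N$, and exactly the literals of the solution.
Then $\{r\}$ is the only valid guess. This proves part (2).\qed

\section{Proof of Theorem~\ref{thm:uniform}}\label{app:uniform}

Facts on atoms outside $\cA$ are merely added to every answer set, so we may
ignore them.

\paragraph{Upper bound.} By Lemma~\ref{lem:top}, non-equivalence is witnessed by
a set of facts, an index $i$ and a guess $\Phi$ such that, after the facts are
added, $\Phi$ gives a CWV of $\Pi_i$, the two epistemic reducts have different
answer sets, and no larger guess gives a CWV of $\Pi_i$. Whether a guess gives a
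CWV can be decided with a $\Sigma^P_2$ oracle. So the first two conditions are
in $\Delta^P_3$ and the third is in $\Pi^P_3$. Hence non-equivalence is in
$\Sigma^P_4$.

\paragraph{Lower bound.} Let $Q$ be as in Appendix~\ref{app:pi4}. Put
$K=\{x,\bar x\mid x\in\mathbf u\cup\mathbf v\}\cup\{g\}$ and
$\cE=\{\M a\mid a\in K\}\cup\{\eneg a\mid a\in\cA\}$. We identify an assignment
$\alpha$ to $\mathbf u$, or $\beta$ to $\mathbf v$, with the corresponding set
of atoms $x,\bar x$. For a guess $\Phi$, let
$\Gamma=\{a\in K\mid\M a\in\Phi\}$, and put $G=\Gamma\cup(Y\cap K)$.

As in Appendix~\ref{app:nexp}, polynomially many constraints express that $G$
has one of the forms $\alpha$, $\alpha\cup\beta$ or $\alpha\cup\beta\cup\{g\}$.
The program $\Pi_1$ consists of these constraints and the rules
\begin{align*}
 &\textstyle\bigvee_{a\in K}a\gets;\qquad \bot\gets\M g,\neg g;\qquad
  \bot\gets g,\neg s;\\
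 &x\vee\bar x\gets g &&(x\in\mathbf w\cup\mathbf z);\\
 &x\gets s;\qquad\bar x\gets s &&(x\in\mathbf z);\\
 &s\gets g,\tau^* &&(\tau\text{ a term of }\psi);\\
 &\bot\gets\neg\eneg a &&(a\in\cA).
\end{align*}
This time, $\tau^*$ replaces $x$ and $\neg x$ with $\M x$ and $\M\bar x$ if
$x\in\mathbf u\cup\mathbf v$, and with $x$ and $\bar x$ otherwise. Obtain
$\Pi_2$ by adding $\bot\gets\neg\M x,\neg\M\bar x$ for one $x\in\mathbf v$.

If a guess omits $\eneg a$, then the last constraint makes $a$ false in all
answer sets, whereas compatibility requires it to be true in all of them. So the
guess of every CWV contains $\eneg a$ for all $a\in\cA$. Consequently, adding a
fact from $\cA$ leaves neither program with a CWV. All the notions in the
theorem therefore coincide for these programs, and it suffices to compare their
WVs without added facts.

Each answer set contains exactly one atom $a\in K$, and it equals $\{a\}$ if
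$a\ne g$. In a CWV, every answer set has $G=\Gamma$. Moreover $g\notin\Gamma$,
since otherwise all answer sets would contain $g$ and the other atoms of
$\Gamma$ would have no witness. Two cases remain.
\begin{itemize}
\item $\Gamma=\alpha$. Since $|\mathbf v|\ge2$, the answer sets for $\Pi_1$ are
 the sets $\{a\}$ with $a\in\alpha$. Since $|\mathbf u|\ge2$, every atom is
 false in one of them, so they form a CWV. For $\Pi_2$ there is no answer set.
\item $\Gamma=\alpha\cup\beta$. The two programs have the same answer sets,
 namely the sets $\{a\}$ with $a\in\Gamma$ and possibly some that contain $g$.
 An answer set with $g$ must consist of $g$, $s$, all $x,\bar x$ for
 $x\in\mathbf z$, and an assignment $\delta$ to $\mathbf w$. Such a set is an
 answer set iff no subset without $s$ satisfies the GL-reduct, that is, iff
 $\forall\mathbf z\,\psi(\alpha,\beta,\delta,\mathbf z)$. So this guess gives a
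 CWV iff $\exists\mathbf w\,\forall\mathbf z\,\psi(\alpha,\beta,\mathbf
 w,\mathbf z)$ is false.
\end{itemize}
The CWVs of the second kind are WVs of both programs. Hence the WVs differ iff
there is an $\alpha$ for which no $\alpha\cup\beta$ gives a CWV, that is, iff
$Q$ is true.\qed

\end{document}
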